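\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lcr}{\lambda_{\mathrm{cr}}}
\DeclareMathOperator{\av}{av}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Dispersion managed solitons without superquadraticity]
{Solitary waves in dispersion managed NLS without a superquadratic nonlinearity}
\author{Claude}
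\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 35A15}

\begin{document}

\begin{abstract}
We construct ground states of the averaged dispersion managed NLS for nonlinear potentials $V$ for which $V(a)/a^2$ need not be monotone. If $z\mapsto V(|z|)$ is strictly subharmonic away from the origin and power-like near it, ground states exist for every mass at zero average dispersion, and for every mass above the energy threshold at positive average dispersion. This holds in the whole subcritical range of growth. The proof rests on a binding inequality which needs no decay estimate for the solitons. At positive average dispersion we also obtain ground states of every large mass for saturation laws of arbitrary shape and for competing nonlinearities, such as the cubic--quintic one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

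Pulses in an optical fiber with strong periodic dispersion management are described by the averaged equation of \textsc{Gabitov--Turitsyn} \cite{GT96}. Its standing waves solve
\begin{equation}\label{eq:DM}
 \omega f=-d f''-Q(f),\qquad Q(f):=\int_\R T_r^{-1}\big[P(T_rf)\big]\,\psi(r)\dd r .
\end{equation}
Here $T_r=e^{ir\partial_x^2}$, the constant $d=d_{\mathrm{av}}\ge0$ is the average dispersion, and the probability density $\psi$ encodes the dispersion profile. The polarization is $P(z)=p(|z|)z$, and its potential is $V(a)=\int_0^a p(t)t\dd t$.

For the Kerr law $p(a)=a^2$, ground states were found in \cite{ZGJT01} for $d>0$ and by \textsc{Kunze} \cite{Kun04} for $d=0$; see also \cite{HL12}. \textsc{Choi--Hundertmark--Lee} \cite{CHL17} treated general potentials under the Ambrosetti--Rabinowitz condition $aV'(a)\ge\kappa V(a)$ with $\kappa>2$. The work closest to ours is by \textsc{Hundertmark--Lee--Ried--Zharnitsky} \cite{HLRZ18}. They include saturation by letting $\kappa=\kappa(a)>2$ tend to $2$ at infinity. For $d=0$ they need
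\[
 |V'(a)|\lesssim a^{\gamma_1-1}+a^{\gamma_2-1},\qquad 3\le\gamma_1\le\gamma_2<5,\qquad \psi\in L^{\frac4{5-\gamma_2}+\delta}.
\]
The later stability theory \cite{CHL23} keeps these restrictions. Pure powers in two dimensions, and at the threshold mass, are studied in \cite{CL24}.

In these works the splitting of minimizing sequences is excluded through the scaling $f\mapsto tf$, so $V$ has to be superquadratic at all amplitudes. This rules out laws such as
\begin{equation}\label{eq:examples}
 p(a)=\frac{a^2}{(1+a^2)^2},\qquad p(a)=\frac{a^2}{1+a^4},\qquad p(a)=a^2-a^4,
\end{equation}
where the refractive index falls again at high intensity. The local NLS needs no such condition, because there one can dilate in space instead \cite{Shi14,JL22}. In \eqref{eq:DM} a dilation changes $\psi$, and that argument breaks down.

We give two replacements for scaling. The first shows that two distant solitons always bind if $V(|z|)$ is subharmonic. The second adds mass to a wide soliton by inserting a plateau.

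\subsection{The variational problems}
Let $\cH=L^2(\R;\C)$ if $d=0$ and $\cH=H^1(\R;\C)$ if $d>0$. We write $\|\cdot\|$ for the $L^2$ norm and $\langle f,g\rangle=\int\bar fg\dd x$. Throughout, $\psi$ is a probability density supported in a compact interval $J$. With $Tf(r,x)=T_rf(x)$ and $\mathrm d\nu=\mathrm dx\,\psi(r)\dd r$, set
\begin{equation}\label{eq:var}
 N(f)=\int V(|Tf|)\dd\nu,\qquad H(f)=\frac d2\|f'\|^2-N(f),\qquad
 E_\lambda=\inf_{f\in\cH,\ \|f\|^2=\lambda}H(f).
\end{equation}
The energy is invariant under the group $\cG$ generated by phases and shifts and, if $d=0$, by the boosts $f\mapsto e^{i\xi x}f$. The functional $N$ is boost invariant for every $d$.

We call $\lambda>0$ a \emph{compact mass} if $-\infty<E_\lambda<0$ and every minimizing sequence for $E_\lambda$ has a subsequence which converges in $\cH$ modulo $\cG$. A minimizer then exists. We also put
\[
 \lcr=\inf\{\lambda>0:E_\lambda<0\},\qquad M=\sup_{a>0}V(a)/a^2 .
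\]
The assumptions are as follows.
\begin{enumerate}[leftmargin=3em]
\item[\textbf{(A1)}] $V\in C^1([0,\infty);\R)$, $V(a)=o(a^2)$ as $a\to0$, and $|V'(a)|\lesssim a+a^{\gamma-1}$, where
\[
 2\le\gamma<6,\ \ \psi\in L^{\frac4{6-\gamma}}\ \text{ if }d=0;\qquad
 6\le\gamma<10,\ \ \psi\in L^{\frac4{10-\gamma}}\ \text{ if }d>0 .
\]
\item[\textbf{(A2)}] $V\ge0$, and $aV'(a)>2V(a)$ whenever $V(a)>0$.
\item[\textbf{(A3)}] $V$ is positive somewhere, that is, $M>0$.
\end{enumerate}
These three conditions follow from the hypotheses of the main theorems of \cite{HLRZ18}. Our aim is to do without (A2). Its first replacement, in terms of $p(a)=V'(a)/a$, is
\begin{enumerate}[leftmargin=3em]
\item[\textbf{(S)}] $p$ is positive and $C^1$ on $(0,\infty)$, $|ap'(a)|\lesssim1+a^{\gamma-2}$, and
\[
 \frac{ap'(a)}{p(a)}>-2\quad\text{for all }a>0,\qquad
 0<\liminf_{a\to0}\frac{ap'(a)}{p(a)}\le\limsup_{a\to0}\frac{ap'(a)}{p(a)}<\infty .
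\]
\end{enumerate}

\begin{remark}
The Laplacian of $z\mapsto V(|z|)$ on $\C$ equals $2p+ap'$. So the main requirement in (S) is strict subharmonicity, and it holds whenever $V''>0$. It also allows $V$ to grow like $a^\beta$ with any small $\beta>0$, or like $\log a$. The first two laws in \eqref{eq:examples} satisfy (A1) and (S) for every compactly supported probability density $\psi$. They violate (A2), since $V(a)/a^2\to0$ at infinity.
\end{remark}

\subsection{Main results}

\begin{theorem}[Zero average dispersion]\label{thm:zero}
Let $d=0$. Assume \emph{(A1)}, \emph{(A3)}, and either \emph{(S)} or \emph{(A2)}. Then every $\lambda>0$ is a compact mass, and every minimizer $f$ solves \eqref{eq:DM} with some $\omega<0$. Under \emph{(S)}, $f'$ and $xf$ belong to $L^2$, so that $Tf$ is bounded. Under \emph{(A2)}, $\omega<2E_\lambda/\lambda$.
\end{theorem}

\begin{theorem}[Positive average dispersion]\label{thm:pos}
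Let $d>0$. Assume \emph{(A1)}, \emph{(A3)}, and either \emph{(S)} or \emph{(A2)}. Then $\lcr<\infty$, and
\begin{enumerate}[label=\emph{(\roman*)}]
\item for $0<\lambda<\lcr$ we have $E_\lambda=0$, and there is no minimizer;
\item every $\lambda>\lcr$ is a compact mass, and every minimizer solves \eqref{eq:DM} with some $\omega<0$. Under \emph{(A2)}, $\omega<2E_\lambda/\lambda$.
\end{enumerate}
If $V(a)/a^6\to\infty$ as $a\to0$, then $\lcr=0$.
\end{theorem}

In the third theorem nothing is assumed about the shape of $V$. It may oscillate and change sign.

\begin{theorem}[Potentials of arbitrary shape]\label{thm:gen}
Assume \emph{(A1)} and \emph{(A3)}.
\begin{enumerate}[label=\emph{(\roman*)}]
\item For every $d\ge0$ there are arbitrarily large compact masses.
\item Let $d>0$. Suppose that $V'$ is Lipschitz on $[0,\infty)$, or that $V'$ is locally Lipschitz on $[0,\infty)$ and $\limsup_{a\to\infty}V(a)/a^2<M$. Then every sufficiently large $\lambda$ is a compact mass, and its minimizers solve \eqref{eq:DM} with $\omega<2E_\lambda/\lambda$.
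\item If $p\in C^1(0,\infty)$ and $d>\sup_{a>0}|ap'(a)|\cdot\min_{r_0}\int|r-r_0|\psi(r)\dd r$, then the conclusions of Theorem \ref{thm:pos} hold.
\end{enumerate}
\end{theorem}

\begin{remark}
(a) The first alternative in Theorem \ref{thm:gen}(ii) covers every saturation law in (A1) with $p$ and $ap'$ bounded. The second covers the cubic--quintic law in \eqref{eq:examples}. Assumption (A3) is necessary for $E_\lambda<0$.

(b) The case (A2) is the easy part of Theorems \ref{thm:zero} and \ref{thm:pos}. For $d=0$ it widens the range $3\le\gamma_1\le\gamma_2<5$ of \cite{HLRZ18} to $2<\gamma_1\le\gamma_2<6$. The exponents $6$ and $10$ cannot be admitted in (A1), by the non-existence results for pure powers in \cite{CHL17}.

(c) At a compact mass, the set of minimizers is orbitally stable whenever the flow is global and conserves mass and energy. This is the argument of \cite{CL82}; see \cite{CHL23} for the Cauchy problem.

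(d) We do not decide whether Theorem \ref{thm:gen}(ii) extends to $d=0$ for the cubic--quintic law. That statement also says nothing about moderate masses, and we do not treat $\lambda=\lcr$.
\end{remark}

The main step is Proposition \ref{prop:binding}. Proving a strict energy inequality by placing two solutions far apart is a classical idea, see \textsc{Bahri--Li} \cite{BL90}, and \textsc{Gontier--Lewin--Nazar} \cite{GLN21} for a version with orthogonalization. Those arguments use positivity or precise decay of the tails, and neither is available here. We average over the relative phase of the two solitons, which makes their nonlinear interaction attractive by (S). If they nevertheless fail to bind, their overlap must approximately solve the linear equation $dc''+\omega c=0$. For $d=0$ this is already a contradiction. For $d>0$ it forces the pair to carry momentum, and a boost lowers the energy.

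The compactness framework is that of \textsc{Lions} \cite{Lio84}. Working at the first minimum point of $E_\lambda/\lambda$ is an idea of \textsc{Bellazzini--Siciliano} \cite{BS11}. Plateaus are used to add mass in local problems by \textsc{Jeanjean--Squassina} \cite{JS11}. Here they create a nonlocal error, which we control by averaging over their position.

\section{Preparatory and technical remarks}

From now on (A1) and (A3) are in force. For $f\in H^1$ we have $\|Tf\|_\infty^2\le\|f\|\|f'\|$. The inequalities of H\"older and Strichartz give
\begin{equation}\label{eq:str}
 \iint|T_rf|^q\varphi(r)\dd x\dd r\lesssim\|\varphi\|_{4/(6-q)}\|f\|^q,\qquad 2\le q\le6,
\end{equation}
as in \cite[Lemma 2.1]{CHL17}. Hence $T:\cH\to L^2(\nu)\cap L^\gamma(\nu)$ is bounded. By the usual continuity of Nemytskii operators, $N$ is of class $C^1$ on $\cH$ and Lipschitz on bounded sets, with
\[
 DN(f)h=\Re\langle Q(f),h\rangle,\qquad \langle Q(f),h\rangle=\int\overline{P(Tf)}\,Th\dd\nu .
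\]
So each minimizer $f$ of mass $\lambda$ solves \eqref{eq:DM}, and $\omega\lambda=\frac{\mathrm d}{\mathrm dt}H(tf)|_{t=1}$.

We also use the bilinear estimate of \textsc{Ozawa--Tsutsumi} \cite{OT98} in the following form. If $|m(\xi,\eta)|\le|\xi-\eta|^{1/2}$, then
\begin{equation}\label{eq:bil}
 \Big\|\iint m(\xi,\eta)e^{ix(\xi-\eta)-ir(\xi^2-\eta^2)}\hat f(\xi)\overline{\hat g(\eta)}\dd\xi\dd\eta\Big\|_{L^2(\R^2)}\lesssim\|f\|\|g\| .
\end{equation}
This is Plancherel's theorem, since $(\xi,\eta)\mapsto(\xi-\eta,\xi^2-\eta^2)$ is injective off the diagonal and has Jacobian $2|\xi-\eta|$.

Finally, $T:L^2(\R)\to L^2_{\mathrm{loc}}(\R^2)$ is compact. Indeed, on bounded frequencies it is locally Hilbert--Schmidt, and high frequencies are controlled by the local smoothing bound $\sup_x\int|T_rf(x)|^2\dd r\lesssim\int|\xi|^{-1}|\hat f|^2\dd\xi$.

\begin{lemma}\label{lem:bounds}
If $d=0$, then for each $\eta>0$ there is $C_\eta$ with
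\begin{equation}\label{eq:N0}
 |N(f)|\le\eta(\|f\|^2+\|f\|^6)+C_\eta\|Tf\|_{L^4(J\times\R)}^4 .
\end{equation}
If $d>0$, then $H(f)\ge\frac d4\|f'\|^2-C_\lambda$ for $\|f\|^2\le\lambda$.
\end{lemma}

\begin{proof}
Let $\psi_R=\min(\psi,R)$. If $d=0$, the part of $N$ coming from $\psi-\psi_R$ is at most $\frac\eta2(\|f\|^2+\|f\|^6)$ for large $R$, by \eqref{eq:str}. For the rest, use that $|V(a)|\le\eta'(a^2+a^6)+C_{\eta'}a^4$ for every $\eta'>0$. If $d>0$, \eqref{eq:str} gives
\[
 \int|Tf|^\gamma\dd\nu\lesssim\|\psi-\psi_R\|_{4/(10-\gamma)}\|f\|^{\gamma-2}\|f'\|^2+R\,(\|f\|\|f'\|)^{(\gamma-6)/2}\|f\|^6 .
\]
Take $R$ large and note that $(\gamma-6)/2<2$.
\end{proof}

\begin{lemma}\label{lem:weak}
Let $(f_n)$ be bounded in $\cH$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item If $f_n\rightharpoonup f$, then $H(f_n)=H(f)+H(f_n-f)+o(1)$.
\item If $\tau_nf_n\rightharpoonup0$ for every sequence $(\tau_n)\subset\cG$, then $N(f_n)\to0$.
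\end{enumerate}
\end{lemma}

\begin{proof}
(a) By local compactness we may assume $Tf_n\to Tf$ almost everywhere. By (A1), for each $\eta>0$,
\[
 \big|V(|z+w|)-V(|z|)\big|\le\eta(|z|^2+|z|^\gamma)+C_\eta(|w|^2+|w|^\gamma).
\]
So the Brezis--Lieb lemma \cite[Theorem 2]{BL83} gives $N(f_n)=N(f)+N(f_n-f)+o(1)$. The kinetic term splits by weak convergence.

(b) For $\chi\in\cH$ the set $\{T_{-r}\chi:r\in J\}$ is compact. Hence
\begin{equation}\label{eq:unif}
 \sup_{r\in J,\ \tau\in\cG}|\langle T_{-r}\chi,\tau f_n\rangle_{\cH}|\to0 .
\end{equation}
If $d>0$, the choice $\chi=e^{-|x|}$ gives $Tf_n\to0$ uniformly on $J\times\R$. Then $N(f_n)\to0$ because $V(a)=o(a^2)$.

If $d=0$, write $Tf_n=\sum_{k\in\mathbb Z}u_k$, where $u_k$ has frequencies in $[k,k+1)$. With $\hat\chi=\1_{[0,1)}$, \eqref{eq:unif} shows that $\delta_n:=\sup_k\|u_k\|_{L^\infty(J\times\R)}\to0$. Let $K,K'$ be positive integers. Apply \eqref{eq:bil} to the terms with $|k-l|>K$, respectively $|k-l|>K'$. With norms taken on $J\times\R$, this gives
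\begin{align*}
 \|Tf_n\|_4^2=\Big\|\sum_{k,l}u_k\bar u_l\Big\|_2&\lesssim K\Big\|\sum_k|u_k|^2\Big\|_2+K^{-1/2},\\
 \Big\|\sum_k|u_k|^2\Big\|_2^2=\sum_{k,l}\|u_k\bar u_l\|_2^2&\lesssim K'\delta_n^2+1/K' .
\end{align*}
Let $n$, then $K'$, then $K$ tend to infinity. We get $\|Tf_n\|_4\to0$, and \eqref{eq:N0} concludes the proof.
\end{proof}

Put $e(\lambda)=E_\lambda/\lambda$ and $e(0)=E_0=0$.

\begin{lemma}\label{lem:E}
The function $e$ is finite, non-positive and continuous on $[0,\infty)$. Moreover $E_{\lambda+\mu}\le E_\lambda+E_\mu$. In particular $E$ is non-increasing, and every minimizer has $\omega\le0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:bounds}, $E_\lambda$ is finite, and functions of bounded mass and energy are bounded in $\cH$. For $\phi\in H^1$, the functions $f_\ell=\ell^{-1/2}\phi(\cdot/\ell)$ satisfy $\|f_\ell'\|\to0$ and $\|Tf_\ell\|_\infty\to0$ as $\ell\to\infty$. So $H(f_\ell)\to0$ and $E_\lambda\le0$.

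Continuity on $(0,\infty)$ follows on multiplying almost minimizers by constants. As $\lambda\to0$ we have $N(f)=o(\lambda)$ uniformly over $\|f\|^2=\lambda$, $H(f)\le1$. This follows from \eqref{eq:N0} and \eqref{eq:str} if $d=0$, and from $\|Tf\|_\infty^2\lesssim\sqrt\lambda$ if $d>0$. Thus $e$ is continuous at $0$.

Sub-additivity follows from Lemma \ref{lem:weak}(a) applied to $f+g(\cdot-n)$. Finally, a minimizer satisfies $H(tf)\ge E_{t^2\lambda}\ge H(f)$ for $0<t<1$, so $\omega\le0$.
\end{proof}

\begin{lemma}\label{lem:dich}
Let $E_\lambda<0$. Modulo $\cG$, every minimizing sequence for $E_\lambda$ has a subsequence which converges weakly to a minimizer $f$ for some $E_\mu$, where
\[
 0<\mu\le\lambda\qquad\text{and}\qquad E_\lambda=E_\mu+E_{\lambda-\mu}.
\]
If $\mu=\lambda$, the convergence is strong in $\cH$.
\end{lemma}

\begin{proof}
The sequence $(f_n)$ is bounded, and $\liminf N(f_n)\ge-E_\lambda>0$. By Lemma \ref{lem:weak}(b) we may assume $f_n\rightharpoonup f\ne0$. Let $\mu=\|f\|^2$, so that $\|f_n-f\|^2\to\lambda-\mu$. Then
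\[
 E_\lambda=H(f)+\lim H(f_n-f)\ge E_\mu+E_{\lambda-\mu}\ge E_\lambda,
\]
and equality holds throughout. If $\mu=\lambda$, then $\|f_n-f\|$, $N(f_n-f)$ and $H(f_n-f)$ all tend to zero. Hence $f_n\to f$ in $\cH$.
\end{proof}

The next two lemmas concern (S). Under this assumption $z\mapsto V(|z|)$ is $C^2$ on $\C\simeq\R^2$. Its Hessian $\Lambda(z)$ has the eigenvalues $p(a)$ and $p(a)+ap'(a)$, where $a=|z|$. Thus $\Lambda(0)=0$, and $\operatorname{tr}\Lambda(z)>0$ for $z\neq0$. We set $p(0)=0$.

\begin{lemma}\label{lem:C2}
Under \emph{(S)}, $N\in C^2(\cH)$ with $D^2N(f)[h,k]=\int\Lambda(Tf)[Th,Tk]\dd\nu$, and the real-linear operator $DQ(f):\cH\to\cH^*$ is compact.
\end{lemma}

\begin{proof}
Call this bilinear form $B_f$. By Fubini's theorem, $DN(f+h)-DN(f)=\int_0^1B_{f+th}[h,\cdot]\dd t$. So we must show that $B_f$ is compact and norm continuous in $f$. Both properties survive approximation in norm, uniformly for $f$ in a bounded set.

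Since $|\Lambda(z)|\lesssim1+|z|^{\gamma-2}$, we may first replace $\psi$ by $\min(\psi,R)$. For $d=0$ this uses \eqref{eq:str}, and for $d>0$ the boundedness of $Tf$. Next we may replace $\Lambda$ by a Lipschitz function $\Lambda_1$ with $\Lambda_1(0)=0$ and $|\Lambda-\Lambda_1|\le\eta(1+|z|^4)$ on the range of $Tf$. Such a function exists for each $\eta>0$, because either $\gamma<6$ or the range is bounded. By \eqref{eq:str} the error is $O(\eta)$.

Now $f\mapsto\Lambda_1(Tf)\in L^2(J\times\R)$ is continuous. For bounded $\psi$ and any matrix function $F$,
\[
 \Big|\int F[Th,Tk]\dd\nu\Big|\lesssim\|F\|_{L^2(J\times\R)}\|h\|\|k\|
\]
by \eqref{eq:str} with $q=4$. This gives continuity. It also reduces compactness to bounded, compactly supported $F$, where it follows from the local compactness of $T$.
\end{proof}

We write $\av$ for the mean over $\theta\in[0,2\pi]$.

\begin{lemma}\label{lem:point}
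Assume \emph{(S)} and let $A>0$. There is $b_0>0$ such that, for $0\le b\le a\le A$ and $b\le b_0$, we have $p(b)\lesssim p(a)$ and
\begin{gather}
 \cR(a,b):=\av V(|a+be^{i\theta}|)-V(a)-V(b)\gtrsim p(a)b^2,\label{eq:p0}\\
 \av\big[e^{-i\theta}V(|a+be^{i\theta}|)\big]=\tfrac12p(a)ab+O\big(p(a)b^2\big).\label{eq:p1}
\end{gather}
\end{lemma}

\begin{proof}
The function $ap'/p$ is bounded on $(0,2A]$, and it is at least some $\alpha>0$ on an interval $(0,2a_1]$. Hence $p(|z|)+|\Lambda(z)|\lesssim p(a)$ for $|z|\le2a\le2A$. Taylor's formula gives
\[
 V(|a+be^{i\theta}|)=V(a)+p(a)ab\cos\theta+O(p(a)b^2),
\]
and \eqref{eq:p1} follows.

Let $a\le a_1$. The function $s\mapsto V(\sqrt s)$ has derivative $p(\sqrt s)/2$, so it is convex on $[0,4a_1^2]$. Comparing it with its tangent at $a^2$ gives $\av V(|a+be^{i\theta}|)\ge V(a)+\frac12p(a)b^2$. Also $p(t)\le(t/b)^\alpha p(a)$ for $0<t\le b$, so $V(b)\le p(a)b^2/(2+\alpha)$. This proves \eqref{eq:p0} for $a\le a_1$.

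For $a_1\le a\le A$ we have $\cR(a,b)=\frac14\operatorname{tr}\Lambda(a)\,b^2+o(b^2)$ uniformly as $b\to0$, and $\operatorname{tr}\Lambda$ has a positive minimum on $[a_1,A]$.
\end{proof}

\section{Existence of minimizers}

\subsection{Strict sub-additivity of the energy}

In this subsection we assume (S). Let $\Pi(f)=\Im\langle f,f'\rangle$ be the momentum of $f\in H^1$. Then
\begin{equation}\label{eq:mom}
 \Pi(f+h)=\Pi(f)+\Pi(h)+2\Im\langle f,h'\rangle .
\end{equation}
Since $N$ is boost invariant, every nonzero $f\in H^1$ satisfies
\begin{equation}\label{eq:boost}
 \widetilde H(f):=H(f)-\frac d2\,\frac{\Pi(f)^2}{\|f\|^2}=\min_{\xi\in\R}H(e^{i\xi x}f)\ge E_{\|f\|^2}.
\end{equation}

\begin{lemma}\label{lem:omega}
Every minimizer $f$ of positive mass has $\omega<0$. If $d=0$, then $f'$ and $xf$ belong to $L^2$.
\end{lemma}

\begin{proof}
Let $\lambda=\|f\|^2$. Suppose first that $d>0$ and $\omega=0$. By \eqref{eq:boost}, $\Pi(f)=0$, and so $D\widetilde H(f)=0$. As $E$ is non-increasing, $f$ minimizes $\widetilde H$ on $\{0<\|g\|^2\le\lambda\}$. Thus $D^2\widetilde H(f)[h,h]\ge0$ if $\Re\langle f,h\rangle<0$. By symmetry and continuity this holds for all $h\in H^1$. Adding the inequalities for $h$ and $ih$ gives
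\[
 0\le2d\|h'\|^2-\int\operatorname{tr}\Lambda(Tf)\,|Th|^2\dd\nu-\frac{4d}\lambda|\langle f,h'\rangle|^2
 \le2d\|h'\|^2-\frac{4d}\lambda|\langle f,h'\rangle|^2 .
\]
Derivatives of $H^1$ functions are dense in $L^2$. Letting $h'\to f$ yields $0\le-2d\lambda$, which is false. So $\omega<0$.

If $d=0$, then $\omega\lambda=-\int p(|Tf|)|Tf|^2\dd\nu<0$. Let $X$ be one of the operators $-i\partial_x$ and $x$, and let $h_y=e^{iyX}f-f$. The function $e^{iyX}f$ also solves \eqref{eq:DM}, so
\[
 |\omega|h_y=DQ(f)h_y+o(\|h_y\|)\qquad(y\to0).
\]
By compactness there is $R$ such that $\Theta=\1_{[-R,R]}(X)$ satisfies $\|(1-\Theta)DQ(f)\|\le|\omega|/4$. For small $y$ we get $\|(1-\Theta)h_y\|\le\frac12\|h_y\|$, hence $\|h_y\|\le2\|\Theta h_y\|\le2R|y|\|f\|$. Fatou's lemma gives $Xf\in L^2$.
\end{proof}

For the Kerr law at $d=0$, smoothness of ground states is due to \textsc{Stanislavova} \cite{Sta05}.

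\begin{proposition}[Binding]\label{prop:binding}
Let $d\ge0$ and $\lambda_1,\lambda_2>0$. If $E_{\lambda_1}$ and $E_{\lambda_2}$ are attained, then
\[
 E_{\lambda_1+\lambda_2}<E_{\lambda_1}+E_{\lambda_2}.
\]
\end{proposition}

\begin{proof}
Let $f$ and $g$ be minimizers of masses $\lambda_1$ and $\lambda_2$. Put $\lambda=\lambda_1+\lambda_2$ and suppose that $E_\lambda=E_{\lambda_1}+E_{\lambda_2}$. By sub-additivity, $H(\sqrt{1+s/\lambda_1}\,f)+H(\sqrt{1-s/\lambda_2}\,g)$ is minimal at $s=0$. So $f$ and $g$ have the same multiplier $\omega$. By Lemma \ref{lem:omega}, $\omega<0$ and $f,g\in H^1$. Define
\[
 Z=\sqrt{|\omega|}-\sqrt d\,\partial_x,\qquad L=Z^*Z=ZZ^*=|\omega|-d\partial_x^2,
\]
and the action
\[
 \cA(w)=H(w)-\frac\omega2\|w\|^2=\frac12\langle w,Lw\rangle-N(w).
\]
With $g_y=g(\cdot-y)$ we have $Lf=Q(f)$ and $Lg_y=Q(g_y)$. Moreover,
\[
 \cA_0:=\cA(f)+\cA(g)=E_\lambda-\omega\lambda/2 .
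\]
If $d>0$ and $\kappa=\sqrt{|\omega|/d}$, then
\begin{equation}\label{eq:res}
 (Z^*)^{-1}h=d^{-1/2}\int_0^\infty e^{-\kappa s}h(\cdot-s)\dd s .
\end{equation}
Our small parameter is
\[
 \eps=\eps(y):=\sup_{s\ge y}|c(s)|,\qquad\text{where } c(y):=\langle f,g_y\rangle .
\]
It tends to zero as $y\to\infty$. Below, $o(\eps^j)$ denotes a quantity bounded by $\eta(y)\eps(y)^j$ with $\eta(y)\to0$ as $y\to\infty$, uniformly in the phase $\theta$.

\medskip\noindent
\textbf{Step 1 (An orthogonal pair).}
For $\beta\in\C$ put
\[
 \phi=f+\bar\beta\,(Z^*)^{-1}g_y,\qquad \chi=g_y+\beta Z^{-1}f .
\]
Then
\[
 \langle\phi,\chi\rangle=c(y)+m\beta+\langle g_y,Z^{-2}f\rangle\beta^2,\qquad m:=\langle f,Z^{-1}f\rangle+\langle g,Z^{-1}g\rangle .
\]
The symbol of $Z^{-1}$ has positive real part, so $m\neq0$. For large $y$ we can therefore choose $\beta$ with
\begin{equation}\label{eq:beta}
 \langle\phi,\chi\rangle=0,\qquad \beta=-(1+o(1))\,c(y)/m .
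\end{equation}
We have $|\langle g_y,Z^{-1}f\rangle|=|\langle f,(Z^*)^{-1}g_y\rangle|\le|\omega|^{-1/2}\eps$. This is clear if $d=0$, and it follows from \eqref{eq:res} if $d>0$. Hence the mass of
\[
 w_\theta=\phi+e^{i\theta}\chi
\]
is independent of $\theta$ and equals $\lambda+O(\eps^2)$.

As $y\to\infty$, $(Z^*)^{-1}g_y\rightharpoonup0$ and $(Z^{-1}f)(\cdot+y)\rightharpoonup0$ in $\cH$. Since $DQ(f)$ and $DQ(g)$ are compact,
\begin{equation}\label{eq:Qexp}
 Q(\phi)=Lf+o(\eps),\qquad Q(\chi)=Lg_y+o(\eps)\qquad\text{in }\cH^* .
\end{equation}
For the same reason, $D^2N$ contributes only $o(\eps^2)$ to the Taylor expansions of $\cA$ at its critical points $f$ and $g_y$. As $\|Z^*(\phi-f)\|^2+\|Z(\chi-g_y)\|^2=\lambda|\beta|^2$, we obtain
\begin{equation}\label{eq:cost}
 \cA(\phi)+\cA(\chi)=\cA_0+\tfrac12\lambda|\beta|^2+o(\eps^2).
\end{equation}

\medskip\noindent
\textbf{Step 2 (Averaging over the phase).}
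Let $\Phi(\theta)=\cA(w_\theta)-\cA_0$. All functions considered here are bounded in $H^1$, and $P$ is Lipschitz on bounded sets. So $Q$ is Lipschitz in the $L^2$ norm on these functions, and
\[
 \|Q(f+e^{i\theta}g_y)-Q(f)-e^{i\theta}Q(g_y)\|^2\lesssim\int\min(|Tf|,|Tg_y|)^2\dd\nu\to0 .
\]
It follows that $D\cA(sw_\theta)\to0$ uniformly in $\theta$ as $y\to\infty$ and $s\to1$. With $t=\sqrt\lambda/\|w_\theta\|=1+O(\eps^2)$ we get $\cA(tw_\theta)=\cA(w_\theta)+o(\eps^2)$. Inequality \eqref{eq:boost} for $tw_\theta$ now reads
\begin{equation}\label{eq:lower}
 \Phi(\theta)\ge\frac{d\,t^4}{2\lambda}\,\Pi(w_\theta)^2-o(\eps^2).
\end{equation}

Put $u=T\phi$, $v=T\chi$, $a=\max(|u|,|v|)$ and $b=\min(|u|,|v|)$. The orbits $\{T_rf\}_{r\in J}$ and $\{T_rg\}_{r\in J}$ are compact in $H^1$, so they decay uniformly as $|x|\to\infty$. Thus $a$ stays bounded and $b\to0$ uniformly on $J\times\R$, and Lemma \ref{lem:point} applies. By \eqref{eq:cost} and \eqref{eq:p0},
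\begin{equation}\label{eq:upper}
 \av\Phi=\tfrac12\lambda|\beta|^2-I+o(\eps^2),\qquad I:=\int\cR(a,b)\dd\nu\gtrsim\int p(a)b^2\dd\nu .
\end{equation}
Together with $\Phi\ge-o(\eps^2)$, this yields
\begin{equation}\label{eq:small}
 \int p(a)b^2\dd\nu=O(\eps^2),\qquad \av|\Phi|=O(\eps^2).
\end{equation}

\medskip\noindent
\textbf{Step 3 (The overlap is not eventually zero).}
Suppose $\eps(y)=0$ for all large $y$, say for $y\ge Y$. Then $\beta=0$, and \eqref{eq:small} gives $Tf\cdot Tg_y=0$ $\nu$-almost everywhere. Integrating in $y$, we find
\[
 \iint_{x-x'>Y}|T_rf(x)|^2|T_rg(x')|^2\dd x\dd x'=0
\]
for all $r$ in a set of positive measure. For these $r$, the function $T_rf$ vanishes on a half-line. Take two such times $r\ne r'$. By the formula for the kernel of $T_{r'-r}$, the function $T_{r'}f$ is, up to a dilation and a non-vanishing factor, the Fourier transform of a nonzero $L^2$ function supported on a half-line. By the theorem of F.~and M.~Riesz it is nonzero almost everywhere, a contradiction.

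Hence $\eps(y)>0$ for all $y$. Since $c$ is continuous and tends to zero, there are $y_n\to\infty$ with
\begin{equation}\label{eq:peaks}
 |c(y_n)|=\eps(y_n)>0 .
\end{equation}

\medskip\noindent
\textbf{Step 4 (The first Fourier coefficient).}
By \eqref{eq:p1}, after a shift of $\theta$ by $\arg(\bar uv)$, and by \eqref{eq:small},
\[
 O(\eps^2)=2\av\big[e^{-i\theta}\Phi\big]=\langle\phi,L\chi\rangle-\int p(a)\bar uv\dd\nu+O(\eps^2).
\]
Now $p(a)\bar uv=\overline{P(u)}v+\bar uP(v)-p(b)\bar uv$, and
\[
 \int p(b)ab\dd\nu\le\Big(\sup_{J\times\R}p(b)\Big)^{1/2}\Big(\int p(b)b^2\dd\nu\Big)^{1/2}\|a\|_{L^2(\nu)}=o(\eps).
\]
Using \eqref{eq:Qexp}, we arrive at
\[
 o(\eps)=\langle\phi,L\chi\rangle-\langle f,L\chi\rangle-\langle\phi,Lg_y\rangle
 =\langle\phi-f,L(\chi-g_y)\rangle-\langle f,Lg_y\rangle .
\]
The first term on the right is $O(\eps^2)$. Therefore
\begin{equation}\label{eq:ode}
 \langle f,Lg_y\rangle=o(\eps).
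\end{equation}
If $d=0$, the left side is $|\omega|c(y)$, and \eqref{eq:ode} contradicts \eqref{eq:peaks}.

\medskip\noindent
\textbf{Step 5 (The gain from a boost).}
Let $d>0$. We have $Z=(Z^*)^{-1}L$, and $\eps$ is non-increasing. So \eqref{eq:res} and \eqref{eq:ode} give
\[
 \langle f,Zg_y\rangle=d^{-1/2}\int_0^\infty e^{-\kappa s}\langle f,Lg_{y+s}\rangle\dd s=o(\eps).
\]
Since $\langle\phi,\chi\rangle=0$, it follows that
\[
 -\sqrt d\,\langle\phi,\chi'\rangle=\langle\phi,Z\chi\rangle
 =\langle f,Zg_y\rangle+\beta\lambda_1+\beta\lambda_2+O(\eps^2)=\lambda\beta+o(\eps).
\]
By \eqref{eq:mom}, $\av\Pi(w_\theta)^2\ge2|\langle\phi,\chi'\rangle|^2$. Hence \eqref{eq:lower} gives
\[
 \av\Phi\ge\lambda|\beta|^2-o(\eps^2).
\]
But $\av\Phi\le\frac12\lambda|\beta|^2+o(\eps^2)$ by \eqref{eq:upper}. So $\beta=o(\eps)$, which contradicts \eqref{eq:beta} and \eqref{eq:peaks}.
\end{proof}

\subsection{Thresholds}

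In the next two lemmas only (A1) and (A3) are assumed.

\begin{lemma}\label{lem:thr}
We have $e(\lambda)\to-M$ as $\lambda\to\infty$, and so $\lcr<\infty$. If $d=0$ and $V\ge0$, or if $V(a)/a^6\to\infty$ as $a\to0$, then $\lcr=0$.
\end{lemma}

\begin{proof}
Clearly $e\ge-M$. Let $0\ne\phi\in C_c^\infty(\R)$. Since $T_r[\phi(\cdot/\ell)]=(T_{r/\ell^2}\phi)(\cdot/\ell)$, we have $\ell^{-1}H(\phi(\cdot/\ell))\to-\int V(|\phi|)\dd x$ as $\ell\to\infty$. The mass of $\phi(\cdot/\ell)$ is $\ell\|\phi\|^2$. Letting $\phi$ approximate $a\1_{[0,1]}$ gives $\limsup e\le-V(a)/a^2$ for each $a>0$.

Let $d=0$ and $V\ge0$. Fix $r_0$ in the support of the measure $\psi\dd r$. Choose $\phi\in C_c^\infty$ of mass $\lambda$ with $V(|\phi(0)|)>0$. By continuity $N(T_{-r_0}\phi)>0$, so $E_\lambda<0$.

Finally, let $V(a)/a^6\to\infty$ as $a\to0$, and let $\phi\in C_c^\infty$ have mass $\lambda$. For $f_\ell=\ell^{-1/2}\phi(\cdot/\ell)$, the quantity $\ell^2\|f_\ell'\|^2$ is constant, $\ell^2\int|Tf_\ell|^6\dd\nu\to\|\phi\|_6^6$, and $\|Tf_\ell\|_\infty\to0$. Hence $H(f_\ell)<0$ for large $\ell$.
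\end{proof}

Call $\lambda>0$ a \emph{record} if $e(\lambda)<e(\mu)$ for all $0\le\mu<\lambda$.

\begin{lemma}\label{lem:record}
\leavevmode
\begin{enumerate}[label=\emph{(\alph*)}]
\item Every record is a compact mass.
\item $e(\lambda)>-M$ for all $\lambda$, and there are arbitrarily large records.
\item Let $\lambda_0\ge0$. Suppose that every minimizer of mass $\mu>\lambda_0$ has $\omega<2e(\mu)$. Then every $\lambda$ with $e(\lambda)<\min_{[0,\lambda_0]}e$ is a record.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At a record, $E_\lambda<0$ and $E_\lambda<E_\mu+E_{\lambda-\mu}$ for $0<\mu<\lambda$. Apply Lemma \ref{lem:dich}.

(b) Suppose $e$ takes the value $-M$. The first mass at which it does so is a record, and so has a minimizer $f$. Then $d=0$, and $V(|Tf|)=M|Tf|^2$ holds $\nu$-almost everywhere. So $|Tf|$ omits an interval $(0,\delta)$, $\nu$-almost everywhere. By \eqref{eq:str} and \eqref{eq:bil}, $|T_rf|^2\in H^{1/2}(\R)$ for almost every $r$. For a suitable $r$, the function $\min(|T_rf|^2/\delta^2,1)$ is therefore an indicator $\1_\Omega\in H^{1/2}$ with $0<|\Omega|<\infty$.

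This is impossible. The function $k(s)=\|\1_\Omega(\cdot+s)-\1_\Omega\|^2=\|\1_\Omega(\cdot+s)-\1_\Omega\|_1$ is sub-additive and tends to $2|\Omega|$. Hence $k(s)\gtrsim s$ on $(0,1)$, and $\int_0^1 k(s)s^{-2}\dd s=\infty$.

So $e>-M$, while $e\to-M$. Consequently the smallest minimum point of $e$ on $[0,\lambda]$ tends to infinity with $\lambda$. Once it is positive, it is a record.

(c) Let $\mu$ be the smallest minimum point of $e$ on $[0,\lambda]$. Then $\mu>\lambda_0$ and $\mu$ is a record, so there is a minimizer $f$ of mass $\mu$. The derivative of $H(tf)/(t^2\mu)$ at $t=1$ is $\omega-2e(\mu)<0$. Thus $e<e(\mu)$ just to the right of $\mu$, which forces $\mu=\lambda$.
\end{proof}

\subsection{Existence of minimizers for zero average dispersion}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
In both cases $V\ge0$, so $E_\lambda<0$ for all $\lambda>0$ by Lemma \ref{lem:thr}.

Assume (S). Apply Lemma \ref{lem:dich} to a minimizing sequence, and let $\lambda_1$ be the mass of the limit. Suppose $\lambda_1<\lambda$. The limit is a minimizer with $\omega<0$, by Lemma \ref{lem:omega}. Multiplying it by a constant slightly larger than $1$ shows that $E_\lambda<E_{\lambda_1}$. So $E_{\lambda-\lambda_1}=E_\lambda-E_{\lambda_1}<0$. A second use of Lemma \ref{lem:dich} gives $\lambda_2\in(0,\lambda-\lambda_1]$ such that $E_{\lambda_2}$ is attained and
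\[
 E_\lambda=E_{\lambda_1}+E_{\lambda_2}+E_{\lambda-\lambda_1-\lambda_2}
 >E_{\lambda_1+\lambda_2}+E_{\lambda-\lambda_1-\lambda_2}\ge E_\lambda .
\]
The strict inequality is Proposition \ref{prop:binding}. This contradiction shows that $\lambda_1=\lambda$, so $\lambda$ is a compact mass. The remaining claims are in Lemma \ref{lem:omega}.

Assume (A2). A minimizer $f$ of mass $\mu>0$ has $N(f)>0$, and therefore
\[
 \omega\mu=d\|f'\|^2-\int V'(|Tf|)|Tf|\dd\nu<2H(f)=2E_\mu .
\]
By Lemma \ref{lem:record} with $\lambda_0=0$, every $\lambda$ with $E_\lambda<0$ is a compact mass.
\end{proof}

\subsection{Existence of minimizers for positive average dispersion}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
The claims about $\lcr$ are in Lemma \ref{lem:thr}. Since $E$ is non-increasing, $E_\lambda<0$ for $\lambda>\lcr$. Every minimizer of positive mass has $N(f)\ge\frac d2\|f'\|^2>0$. So both parts of the preceding proof apply unchanged. They give (ii), and they show that $\omega<0$ for every such minimizer. If $E_\lambda$ is attained, it follows that $E_\mu<E_\lambda\le0$ for all $\mu>\lambda$. Hence $\lambda\ge\lcr$, which proves (i).
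\end{proof}

We turn to Theorem \ref{thm:gen}. Let $d>0$ and let $V'$ be locally Lipschitz on $[0,\infty)$, so that $P$ is locally Lipschitz on $\C$. Given a minimizer $f$ with mass $\lambda$ and multiplier $\omega$, put
\[
 W(z)=-\frac\omega2|z|^2-V(|z|),\qquad \cA(w)=H(w)-\frac\omega2\|w\|^2=\frac d2\|w'\|^2+\int W(Tw)\dd\nu,
\]
and
\[
 K=\|f'\|^2,\qquad G(r)=\int W(T_rf)\dd x .
\]
The inequality $\omega<2e(\lambda)$ required in Lemma \ref{lem:record}(c) says that $\cA(f)>0$.

Replacing $(f,\psi)$ by $(T_{r_0}f,\psi(\cdot+r_0))$ does not change the problem. So we may move any point of $J$ to the origin, and we assume $0\in J$. By Lemma \ref{lem:comm} in the appendix,
\begin{equation}\label{eq:close}
 \|T_rh-h\|+\|T_rh-h\|_\infty\lesssim\|h'\|\qquad\text{for }|r|\le4|J| .
\end{equation}

\begin{lemma}\label{lem:dil}
For $|r|\le4|J|$ and $\frac12\le t\le1$,
\begin{equation}\label{eq:dil}
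 \|\nabla W(T_rf)\|^2\le CK,\qquad \cA(f(\cdot/t))\le\cA(f)+CK(1-t)^2 .
\end{equation}
The constant depends only on $d$, $|J|$ and the Lipschitz constant of $\nabla W$ on a disc containing the values of $T_rf$ for $|r|\le4|J|$. Moreover,
\begin{equation}\label{eq:poh}
 \cA(f)=dK+2\int rG'(r)\psi(r)\dd r .
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:DM} reads $df''=\int T_{-r}\nabla W(T_rf)\,\psi\dd r$. Differentiating it gives $\|f'''\|\lesssim\sqrt K$, hence also $\|f''\|\lesssim\sqrt K$. By \eqref{eq:close}, applied to $f$ and to $\nabla W(f)$,
\[
 \|T_{-r}\nabla W(T_rf)-\nabla W(f)\|\lesssim\sqrt K .
\]
The equation now gives $\|\nabla W(f)\|\lesssim\sqrt K$, and the first bound follows.

Next, $G'(r)=\Re\langle\nabla W(T_rf),iT_rf''\rangle=O(K)$. An integration by parts shows
\[
 |G'(r)-G'(s)|\lesssim\|(T_r-T_s)f\|\|f''\|+\|f'\|\|(T_r-T_s)f'\|\lesssim K|r-s| .
\]
For $f_t=f(\cdot/t)$ we have
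\[
 \cA(f_t)=t\,q(t^{-2}),\qquad q(\tau):=\frac d2K\tau+\int G(\tau r)\psi(r)\dd r .
\]
So the derivative $\frac{\mathrm d}{\mathrm dt}\cA(f_t)=q(t^{-2})-2t^{-2}q'(t^{-2})$ has Lipschitz constant $O(K)$ on $[\frac12,1]$.

This derivative vanishes at $t=1$. Indeed, $\cA(t^{-1/2}f_t)\ge\cA(f)$ for all $t>0$ by minimality. Also $\cA(t^{-1/2}f_t)-\cA(f_t)=o(|t-1|)$, because $D\cA(f)=0$ and $f_t\to f$ in $H^1$. This proves the second bound. It also gives $q(1)=2q'(1)$, which is \eqref{eq:poh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Part (i) is Lemma \ref{lem:record}(a),(b).

For (iii), move the optimal $r_0$ to the origin. With $u=T_rf$, an integration by parts gives
\[
 |G'(r)|=\Big|\int p'(|u|)\,\partial_x|u|\,\Im(\bar u\,\partial_xu)\dd x\Big|\le\frac K2\sup_{a>0}|ap'(a)| .
\]
By \eqref{eq:poh}, every minimizer of positive mass has $\cA(f)>0$, that is, $\omega<2e(\lambda)\le0$. Apply Lemma \ref{lem:record} with $\lambda_0=0$ and conclude as in the proof of Theorem \ref{thm:pos}.

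For (ii), Lemmas \ref{lem:thr} and \ref{lem:record} reduce the claim to showing $\cA(f)>0$ for all minimizers of large mass. Suppose that $f$ is a minimizer of large mass $\lambda$ with $\cA(f)\le0$. Under either hypothesis $M<\infty$, and $-2M\le2e(\lambda)\le\omega\le0$. Since $\frac d2K\le E_\lambda+M\lambda$, Lemma \ref{lem:thr} gives
\[
 \delta:=(K/\lambda)^{1/4}\to0\qquad(\lambda\to\infty).
\]
We have $\int G\psi\dd r=\cA(f)-\frac d2K\le-\frac d2K$. After moving a suitable point of $J$ to the origin, we may thus assume
\begin{equation}\label{eq:G0}
 G(0)\le-\tfrac d2K .
\end{equation}

\medskip\noindent
\textbf{Step 1 (Uniform constants).}
If $V'$ is Lipschitz, then so is $\nabla W$, uniformly in $\lambda$. Under the other hypothesis, $U(z)=M|z|^2-V(|z|)$ is non-negative and tends to infinity with $|z|$. It vanishes, together with its gradient, at some $a_0>0$. Let $h$ have mass $\lambda$, equal $a_0$ on an interval, and fall linearly to zero on the two adjacent unit intervals. Then $\|h'\|$, $\int U(h)\dd x$ and $\|\nabla U(h)\|$ do not depend on $\lambda$. By \eqref{eq:close} and Taylor's formula,
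\[
 \frac d2K+\int U(Tf)\dd\nu=E_\lambda+M\lambda\le\frac d2\|h'\|^2+\int U(Th)\dd\nu\lesssim1 .
\]
So $K\lesssim1$, and $\int U(T_rf)\dd x\lesssim1$ for some $r\in J$. As $T_rf$ varies by at most $\sqrt K$ on unit intervals, $\|T_rf\|_\infty\lesssim1$. By \eqref{eq:close}, $\|f\|_\infty\lesssim1$.

The competitors below have the same supremum as $f$, and their derivatives have norm at most $\sqrt{2K}$. By \eqref{eq:close}, all arguments of $W$ then lie in a fixed disc. So in both cases the constants below are independent of $\lambda$ and $f$.

\medskip\noindent
\textbf{Step 2 (Inserting a plateau).}
Fix $t\in[\frac12,1)$ and let $g=f(\cdot/t)$, which has mass $t\lambda$. For $y\in\R$ with $g(y)\ne0$, put $s=(1-t)\lambda/|g(y)|^2$ and
\[
 g^y(x)=\begin{cases}g(x),&x\le y,\\ g(y),&y<x<y+s,\\ g(x-s),&x\ge y+s.\end{cases}
\]
Then $\|g^y\|^2=\lambda$ and $\|(g^y)'\|=\|g'\|$. Let $v$ arise from $T_rg$ in the same way: we cut at $y$, shift the right part by $s$, and fill the gap with the constant $g(y)$. Then
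\begin{align*}
 \int W(v)\dd x&=\int W(T_rg)\dd x+sW(g(y)),\\
 \|\nabla W(v)\|^2&=\|\nabla W(T_rg)\|^2+s|\nabla W(g(y))|^2 .
\end{align*}
Write $T_r=1+B_r\partial_x$ as in Lemma \ref{lem:comm}, and let $\tau_s$ be the shift by $s$. We have
\begin{align*}
 T_rg^y&=g^y+B_r(\1_{x<y}\,g')+\tau_sB_r(\1_{x>y}\,g'),\\
 v&=g^y+\1_{x<y}\,B_rg'+\tau_s(\1_{x>y}\,B_rg').
\end{align*}
Hence $T_rg^y-v=(\tau_s-1)k_{r,y}$, where $k_{r,y}=[B_r,\1_{x>y}]g'$. By Taylor's formula,
\begin{equation}\label{eq:ins}
 \cA(g^y)\le\cA(g)+sW(g(y))+C\int\Big(\|\nabla W(v)\|\|k_{r,y}\|+\|k_{r,y}\|^2\Big)\psi(r)\dd r .
\end{equation}

\medskip\noindent
\textbf{Step 3 (Averaging over the position).}
Let $\mathbb E$ be the mean with respect to the probability measure $|g(y)|^2\dd y/(t\lambda)$. By \eqref{eq:G0} and \eqref{eq:dil},
\begin{gather*}
 \mathbb E\big[sW(g(y))\big]=(1-t)G(0)\le-\tfrac d2(1-t)K,\\
 \mathbb E\|\nabla W(v)\|^2=\|\nabla W(T_rg)\|^2+\tfrac{1-t}t\|\nabla W(g)\|^2\lesssim K .
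\end{gather*}
Since $\|g\|_\infty^2\le\sqrt{\lambda K}$, Lemma \ref{lem:comm} gives $\mathbb E\|k_{r,y}\|^2\lesssim\delta^2K$. Each $g^y$ has mass $\lambda$, so $\cA(g^y)\ge\cA(f)$. We average \eqref{eq:ins}, and use the Cauchy--Schwarz inequality and \eqref{eq:dil}. This gives
\[
 0\le K\Big(C(1-t)^2-\frac d2(1-t)+C\delta+C\delta^2\Big),
\]
with $C$ independent of $t$, $\lambda$ and $f$. Fix $t$ so close to $1$ that $C(1-t)\le d/4$. Since $K>0$ and $\delta\to0$, the inequality fails for large $\lambda$.
\end{proof}

\appendix
\section{A commutator estimate}

\begin{lemma}\label{lem:comm}
Let $B_r$ be the Fourier multiplier with symbol $m_r(\xi)=(e^{-ir\xi^2}-1)/(i\xi)$, so that $T_r=1+B_r\partial_x$. Uniformly for $r$ in a bounded set, and for all $h\in L^2$,
\[
 \|B_rh\|+\|B_rh\|_\infty\lesssim\|h\|,\qquad \int_\R\big\|[B_r,\1_{x>y}]h\big\|^2\dd y\lesssim\|h\|^2 .
\]
\end{lemma}

\begin{proof}
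We have $|m_r(\xi)|\le\min(|r\xi|,2/|\xi|)$, so $m_r$ is bounded in $L^\infty\cap L^2$. This gives the first estimate. Moreover $|m_r'|\le3|r|$, and therefore
\[
 k(\xi,\eta):=\frac{m_r(\xi)-m_r(\eta)}{\xi-\eta}=O\Big(\frac1{1+|\xi-\eta|}\Big).
\]
The Fourier transform of $[B_r,\1_{x>y}]h$ at $\xi$ equals $\frac1{2\pi i}\int k(\xi,\eta)e^{-iy(\xi-\eta)}\hat h(\eta)\dd\eta$. Plancherel's theorem in $y$ gives
\[
 \int_\R\big\|[B_r,\1_{x>y}]h\big\|^2\dd y=\frac1{2\pi}\iint|k(\xi,\eta)|^2|\hat h(\eta)|^2\dd\xi\dd\eta\lesssim\|h\|^2 .\qedhere
\]
\end{proof}

\end{document}
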